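\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\newcommand{\Af}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Sec}{\mathcal{S}}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\tw}{tw}

\title{Undecidability for Ramified Covers of the Plane}
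\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a complex plane curve defined over $\QQ$ and let $\gamma$ be a smooth branch of $C$ at the origin. We show that no algorithm decides whether the local double cover ramified along $\gamma$ is a germ of a finite cover of the plane which is \'etale outside $C$. Equivalently, for stacky covers of the plane whose nontrivial stabilizers are $\mu_2$ and $\mu_2\times\mu_2$, it is undecidable whether there is a finite cover by a scheme with no new branching. The least degree of such a cover has no computable bound.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A basic question about ramified covers is which local ramification data come from a global finite cover. For complex curves it is answered by the Riemann existence theorem. In higher dimension there is a good theory for \emph{abelian} covers. Pardini described them by building data \cite{Pardini}, and Biswas--Borne gave a criterion, in terms of parabolic bundles, for the existence of an abelian cover with given ramification along a simple normal crossings divisor \cite{BB}. Ahlqvist extended this criterion to all birational stacky covers, so that the branch divisor may have arbitrary singularities and its local branches may be treated separately \cite[\S9]{Ahlqvist}. The existence of non-abelian covers with given branching has been studied under the name of Fenchel's problem \cite{Namba}, and much less is known.

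In this paper we show that, once non-abelian covers are allowed, the local-to-global problem has no effective solution. This happens already on the plane, in characteristic zero, and for the simplest ramified germ.

A \emph{marked curve} $(C,\gamma)$ is a reduced curve $C\subset\Af^2_\CC$ together with a smooth analytic branch $\gamma$ of $C$ at the origin. We call it \emph{realizable} if there are a normal surface $Y$ and a finite surjection $Y\to\Af^2$ such that
\begin{enumerate}
\item $Y\to \Af^2$ is \'etale over $\Af^2\setminus C$, and
\item at some point above the origin, $Y\to\Af^2$ is analytically the fold $(u,v)\mapsto(u,v^2)$ with branch locus $\gamma$.
\end{enumerate}
This is a geometric form of the Grunwald problem with a fixed branch locus. To $(C,\gamma)$ we attach the stacky cover $\X(C,\gamma)\to\Af^2$ which takes a square root of $C$ and, at the origin, separate square roots of $\gamma$ and $C-\gamma$. Then $(C,\gamma)$ is realizable exactly when $\X(C,\gamma)$ has a finite cover by a scheme which is \'etale outside $C$ (Lemma \ref{lem:stack}). Our main result is the following.

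\begin{customthm}{\ref{thm:undec}}
There is no algorithm which decides whether a marked curve defined over $\QQ$ is realizable.
\end{customthm}

It follows from a construction which turns linear systems over $\FF_2$ into plane curves. Such a system has a \emph{solution group}, with a distinguished central element $J$. Slofstra proved that it is undecidable whether $J$ survives in a finite quotient \cite{Slofstra1}. We say that $(C,\gamma)$ is \emph{topologically realizable} if the fold is realized by a covering space of $\Af^2\setminus C$ of possibly infinite degree.

\begin{customthm}{\ref{thm:main}}
There is an algorithm which takes a linear system over $\FF_2$, with solution group $G$, and returns a marked curve $(C,\gamma)$ defined over $\QQ$ such that
\begin{enumerate}
\item $(C,\gamma)$ is realizable if and only if $J$ is nontrivial in some finite quotient of $G$;
\item $(C,\gamma)$ is topologically realizable if and only if $J$ is nontrivial in $G$.
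\end{enumerate}
\end{customthm}

In particular the least degree of a realizing cover has no computable bound, and some folds are realized only in infinite degree (Corollary \ref{cor:main}). We prescribe the branch locus and one germ, but not the ramification indices elsewhere. The decidability of Fenchel's problem with all indices prescribed is not settled here.

Questions about finite quotients of finitely presented groups are undecidable by work of Slobodskoi \cite{Slobodskoi} and Bridson--Wilton \cite{BW}. Every finitely presented group is the fundamental group of a reducible projective surface \cite{KK}, so these results pass directly to such surfaces. They do not pass to smooth varieties in this way, since Hodge theory restricts the fundamental groups that occur. We therefore encode $G$ in the \emph{position} of the local fundamental group inside the global one. The global group contains a product $F\times F$ of free groups, and the local group maps into it so as to produce a fibre product of the kind introduced by Mihailova \cite{Mihailova}. The finite covers that we need come from a degeneration of a punctured line in which the punctures gather in clusters. Degenerating fibres were used as a source of free product quotients by Bogomolov--Katzarkov \cite{BK}. The new ingredient is an explicit polynomial germ, constructed in Section \ref{sec:local}, which ties two such degenerations together.

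\subsection*{Organization}
In Section \ref{sec:folds} we express realizability in terms of fundamental groups and of stacky covers.

In Section \ref{sec:groups} we recall solution groups and put their presentations in a convenient form.

In Section \ref{sec:conf} we construct a torsor on a space of clustered configurations.

In Section \ref{sec:local} we build a local model in high dimension and compute its monodromy.

In Section \ref{sec:plane} we pass to the plane and prove the main theorems.

\subsection*{Notation and conventions}
All varieties are over $\CC$ and all fundamental groups are topological. A marked curve is \emph{defined over $\QQ$} if $C$ is given by a polynomial over $\QQ$, and $\gamma$ is given as the unique branch, with a specified rational tangent line, of a specified factor over $\QQ$ of that polynomial. We regard a torsor under a discrete group as a covering space with a right action.

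\section{Folds and stacky covers}\label{sec:folds}

Let $(C,\gamma)$ be a marked curve and let $B$ be a small ball about the origin. Write
\[
\iota\colon L_C=\pi_1(B\setminus C)\longrightarrow \Pi_C=\pi_1(\Af^2\setminus C)
\]
for the natural map, and $\chi_\gamma\colon L_C\to\ZZ/2$ for the linking number with $\gamma$ modulo $2$. By definition, $(C,\gamma)$ is topologically realizable if the double cover given by $\chi_\gamma$ is a component of the restriction to $B\setminus C$ of some covering space of $\Af^2\setminus C$.

\begin{lem}\label{lem:crit}
The marked curve $(C,\gamma)$ is realizable if and only if $\chi_\gamma$ vanishes on $\iota^{-1}(N)$ for some subgroup $N\subseteq\Pi_C$ of finite index, which may be taken normal. It is topologically realizable if and only if $\chi_\gamma$ vanishes on $\ker\iota$.
\end{lem}

\begin{proof}
A topological realization amounts to a subgroup $\Pi'\subseteq\Pi_C$ with $\iota^{-1}(\Pi')=\ker\chi_\gamma$. By the Riemann existence theorem and uniqueness of normalization, a realization amounts to such a subgroup of finite index. If $N$ is normal and $\chi_\gamma$ vanishes on $\iota^{-1}(N)$, then $\Pi'=\iota(\ker\chi_\gamma)N$ is such a subgroup. The converse is clear.
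\end{proof}

\begin{ex}
If the irreducible component of $C$ containing $\gamma$ has no other branch at the origin, then a global double cover realizes $(C,\gamma)$. If $C$ is the cubic $y^2=x^2(x+1)$, then $\Pi_C\cong\ZZ$ and the meridians of the two branches have the same image. Hence neither branch is realizable.
\end{ex}

\begin{df}
Choose an \'etale neighborhood of the origin, with one point above the origin, on which $C=\gamma+\gamma'$ and the two summands meet only at that point. Over it, form the fibre product of the square root stacks of $\gamma$ and $\gamma'$. Glue this to the square root stack of $C$ over $\Af^2\setminus\{0\}$. We denote the result by $\X(C,\gamma)$.
\end{df}

The morphism $\X(C,\gamma)\to\Af^2$ is flat, proper and birational, with diagonalizable stabilizers. So it is a stacky cover in the sense of \cite{Ahlqvist}. For the nodal cubic it is the example in \cite[\S7]{Ahlqvist}.

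\begin{lem}\label{lem:stack}
The marked curve $(C,\gamma)$ is realizable if and only if there is a finite surjection from a scheme to $\X(C,\gamma)$ which is \'etale over $\Af^2\setminus C$.
\end{lem}

\begin{proof}
Any such surjection is dominated by the normal Galois cover $Y\to\Af^2$ attached to some normal subgroup $N\subseteq \Pi_C$ of finite index. Since $Y$ is normal and $\X(C,\gamma)$ is separated and birational to $\Af^2$, local lifts of $Y\to\Af^2$ to $\X(C,\gamma)$ are unique up to unique isomorphism. Hence a lift exists if and only if, \'etale locally on $Y$, the equation of $C$ is a square and so is the equation of $\gamma$ above the origin. The first condition can always be achieved by adjoining a square root of the equation of $C$. The second says that $\chi_\gamma$ vanishes on $\iota^{-1}(N)$.
\end{proof}

\section{Solution groups}\label{sec:groups}

The \emph{solution group} of a finite linear system over $\FF_2$ has a generator $x_v$ for each variable $v$, and a central generator $J$. All generators have square $1$. For each equation $v_1+\dots+v_r=b$, the elements $x_{v_1},\dots,x_{v_r}$ commute and have product $J^b$. We assume that there is at least one variable.

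\begin{thm}[Slofstra]\label{thm:slofstra}
\leavevmode
\begin{enumerate}
\item It is undecidable whether $J$ is nontrivial in some finite quotient of the solution group of a given system.
\item It is undecidable whether $J$ is nontrivial in the solution group.
\item There is a solution group in which $J$ is nontrivial but has trivial image in every finite quotient.
\end{enumerate}
\end{thm}

Part (1) is \cite[Corollary 1.4 and Theorem 3.2]{Slofstra1}. It is stated there for finite-dimensional representations, which is equivalent because finitely generated linear groups are residually finite. Parts (2) and (3) are \cite[Theorem 2.3 and Corollaries 3.3 and 3.2]{Slofstra2}.

\begin{df}\label{df:cluster}
A \emph{cluster presentation} is a finite ordered set $I$, a partition of $I$ into consecutive intervals $I_0,\dots,I_k$ of size at most three, called \emph{clusters}, and an equivalence relation $\sim$ on $I$ such that
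\begin{enumerate}
\item $I_0=\{0^+,0^-\}$ and $I_1=\{1^+,1^-\}$ have two elements,
\item $I_1$ is an equivalence class, and
\item every $i\notin I_1$ is equivalent to an element of a different cluster.
\end{enumerate}
We put
\[
A_c=\Big\langle x_i\ (i\in I_c)\ \Big|\ x_i^2,\ \prod_{i\in I_c}x_i\Big\rangle,\qquad \Theta=A_0*A_1*\dots*A_k .
\]
Each $A_c$ is abelian. We write $w$ and $t$ for the generators of $A_0\cong\ZZ/2$ and $A_1\cong\ZZ/2$. The quotient of $\Theta$ by the relations $x_i=x_j$ for $i\sim j$ is a free product $G*\langle t\rangle$, where $G$ is generated by the $x_i$ with $i\notin I_1$. We say that the data \emph{present} the pair $(G,w)$.
\end{df}

\begin{lem}\label{lem:present}
From a linear system one can compute a cluster presentation of its solution group, with $w=J$.
\end{lem}

\begin{proof}
Treat $J$ like the other generators. Replace each relation $[x,y]=1$ by a new involution $d$ and the relation $xyd=1$. Split the longer products by introducing involutions for the partial products. Apart from the squares, each relator is now a product of at most three generators, and every generator occurs in one. List each of these relators twice, and let each entry of the list be a cluster whose elements are its letters. Two letters are equivalent if they are the same generator. Finally add $I_0$, with both elements equivalent to the occurrences of $J$, and add $I_1$.
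\end{proof}

The next lemma is a finite version of the commutator trick in the proof of \cite[Corollary 3.2]{Slofstra2}.

\begin{lem}\label{lem:central}
Suppose that $w$ is nontrivial in a quotient $Q$ of $G$. Then there is a homomorphism $G*\langle t\rangle\to\widetilde Q$ under which $(wt)^2$ becomes a central element $\omega$ of order two. If $Q$ is finite, then $\widetilde Q$ can be taken finite.
\end{lem}

\begin{proof}
Let $\langle w,t\rangle$ be dihedral of order $8$, with $\omega=(wt)^2$. Amalgamate it with $Q\times\langle\omega\rangle$ along $\langle w,\omega\rangle$. If $Q$ is finite, the amalgam is virtually free, so $\omega$ survives in a finite quotient.
\end{proof}

From now on we fix a cluster presentation of $(G,w)$ and put $n=|I|$.

\section{Clustered configurations}\label{sec:conf}

Let $\Conf\subset(\CC^\times)^I$ be the space of tuples $(a_i)$ of distinct nonzero numbers. Let $\Sec\subset\Conf$ be the subset where the arguments of the $a_i$ lie in $(-\pi/2,\pi/2)$ and increase strictly with $i$. It is contractible, and we use it as base point. Then $P=\pi_1(\Conf)$ is the pure braid group on the $a_i$ and the origin.

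\subsection*{Some braids}
The space $\Conf$ fibres over the space of configurations in $\CC$ modulo translation. The fibre through $a\in\Sec$ is $\CC\setminus\{a_i\}$, embedded by $y\mapsto(a_i-y)$. There is a section, given by translating so that $\min\operatorname{Re}a_i=1$ and $\sum\operatorname{Im}a_i=0$. Hence
\[
P=F\rtimes P',
\]
where $F$ is the fundamental group of the fibre. It is free on the loops $x_i$ in which $y$ runs straight from $0$ towards $a_i$, circles it, and returns. Equivalently, $a_i$ moves radially towards $0$, circles it, and returns. Every $P$-conjugate of $x_i$ is an $F$-conjugate. Let $\partial_c=\prod_{i\in I_c}x_i$ be the loop around cluster $c$, and let
\[
\varphi\colon F\to\Theta,\qquad x_i\mapsto x_i .
\]
Its kernel is normally generated by the $x_i^2$ and the $\partial_c$.

Let $\tw_c\in P$ be the braid which shrinks cluster $c$ radially until it is much closer to $0$ than the other points, rotates it once about $0$, and returns. This is the Dehn twist about a circle enclosing only $0$ and cluster $c$. Therefore
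\begin{equation}\label{eq:twist}
\tw_c\,x_j\,\tw_c^{-1}=\partial_c^{\pm1}x_j\partial_c^{\mp1}\qquad(j\notin I_c).
\end{equation}

\subsection*{The cluster torsor}
We use the following gluing twice. Let $R_\alpha$ be finitely many disjoint closed subsets of a space. For each $\alpha$ let $T_\alpha$ be an $A_\alpha$-torsor with a section outside $R_\alpha$. On the complement of $\bigcup_{\beta\neq\alpha}R_\beta$, induce $T_\alpha$ to the free product of all the groups $A_\beta$. The sections identify these induced torsors outside $\bigcup_\beta R_\beta$. We call the resulting torsor the \emph{free product} of the $T_\alpha$.

Let $K_c$ be the convex hull of $\{a_i:i\in I_c\}$. Let $\C\subset\Conf$ be the open set where the $K_c$ are pairwise disjoint; it contains $\Sec$. Let $T_c$ be the $A_c$-torsor on $\C$ of tuples $(\sqrt{a_i})_{i\in I_c}$ up to a common sign, where $x_i$ changes the sign of $\sqrt{a_i}$. Where $0\notin K_c$ it has a \emph{standard section}, obtained by using one branch of the square root on a half-plane containing $K_c$. The closed sets $\{0\in K_c\}$ are disjoint in $\C$. Let $T$ be the free product of the $T_c$, and let $\Phi\colon\pi_1(\C)\to\Theta$ be its monodromy.

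\begin{lem}\label{lem:Phi}
If $\ell\in\pi_1(\C)$ has image $(g,p)$ in $F\rtimes P'$, then $\Phi(\ell)=\varphi(g)$.
\end{lem}

\begin{proof}
The set $\C$ is a union of fibres. So $\ell$ is the product of $g$ and a loop in the section. The torsor $T$ is trivial on the section, since there $0$ lies in no hull. Along the loop $x_i$, the point $y$ meets only the hull containing $a_i$, and only $\sqrt{a_i}$ changes sign. Thus $\Phi(x_i)=x_i$.
\end{proof}

\section{The local model}\label{sec:local}

We now construct two clustered configurations $a$ and $a'$ depending polynomially on many parameters. For each pair $i\sim j$ there will be a hypersurface along which $a_i$ and $a'_j$ vanish together. There will be one further hypersurface along which $a_{1^+}$ and $a'_{1^+}$ vanish. To reach it, the origin has to pass through cluster $0$ of the first configuration, but not of the second.

\subsection*{The polynomials}
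Let $\Sigma$ be the set of quadruples $\sigma=(i_\sigma,j_\sigma,m_\sigma,m'_\sigma)$ of the following two kinds:
\[
\text{\emph{simple}: }(i,j,1,1)\text{ with }i\sim j,\qquad\text{\emph{double}: }(i,i,2,0)\text{ with }i\in I.
\]
The case $i=j$ is included in the first kind. Let $\Sigma^+=\Sigma\sqcup\{\tau\}$, where $\tau$ is a new simple element with data $(1^+,1^+,1,1)$. Let $V$ be the affine space with coordinates
\[
\zeta,\ e,\qquad u_c,\ u'_c\ \ (0\le c\le k),\qquad z_\sigma\ \ (\sigma\in\Sigma),\qquad e_\sigma\ \ (\sigma\in\Sigma^+),\qquad \eta_i,\ \eta'_i\ \ (i\in I).
\]
Define successively
\begin{gather*}
W_c=u_c\prod_{\sigma\in\Sigma,\ i_\sigma\in I_c}z_\sigma^{m_\sigma},\qquad
W'_c=u'_c\prod_{\sigma\in\Sigma,\ j_\sigma\in I_c}z_\sigma^{m'_\sigma},\\
E=e\,(W_1-W_0\zeta)\prod_{c\ge2}(W_c-W_0\zeta^2)\prod_{\sigma\in\Sigma}(z_\sigma-\zeta),\\
\varepsilon=W_1E,\qquad z_\tau=\zeta+W_0E\varepsilon .
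\end{gather*}
The centres of the clusters are
\[
b_0=W_0(\zeta^2+\varepsilon^2),\quad b_1=W_1z_\tau,\quad b_c=W_c\ \ (c\ge2);\qquad
b'_1=W'_1z_\tau,\quad b'_c=W'_c\ \ (c\ne1).
\]
They satisfy
\begin{equation}\label{eq:b01}
b_1-b_0=\zeta(W_1-W_0\zeta).
\end{equation}
Put $\beta_{0^\pm}=W_0(\zeta\pm\varepsilon)^2$, and put $\beta_i=b_c$ for $i\in I_c$ with $c\neq0$. Let
\[
\Delta=u_1E\prod_{c<d}(b_c-b_d)(b'_c-b'_d)\prod_{\{\sigma,\sigma'\}}(z_\sigma-z_{\sigma'})^2,\qquad
\rho_\sigma=\frac{e_\sigma\Delta}{z_\sigma}\quad(\sigma\in\Sigma^+),
\]
where the last product is over the two-element subsets of $\Sigma^+$. For $i\in I_c$ define
\begin{align*}
a_i&=\beta_i\,(1+\eta_i\Delta)\prod_{\sigma\in\Sigma^+,\ i_\sigma=i}(1-\rho_\sigma)^{m_\sigma},\\
a'_i&=b'_c\,(1+\eta'_i\Delta)\prod_{\sigma\in\Sigma^+,\ j_\sigma=i}(1-\rho_\sigma)^{m'_\sigma}.
\end{align*}
These are polynomials over $\ZZ$, since $\beta_i$ and $b'_c$ clear the denominators. Put $\Gamma_\sigma=z_\sigma-e_\sigma\Delta$, and let $\Gamma$ be the product of the $\Gamma_\sigma$ over all simple $\sigma\in\Sigma^+$. Then $\prod a_i=\Gamma U$ and $\prod a'_i=\Gamma U'$ for polynomials $U$ and $U'$. Finally let
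\[
\delta=\zeta\,\Delta\,UU'\prod_{\sigma\in\Sigma^+}z_\sigma\prod_{i\neq j}(a_i-a_j)(a'_i-a'_j).
\]

\begin{lem}\label{lem:branches}
For simple $\sigma\in\Sigma^+$, the germs $\{\Gamma_\sigma=0\}$ at $0\in V$ are smooth with distinct tangent hyperplanes, and none lies in $\{\delta=0\}$.
\end{lem}

\begin{proof}
The linear part of $\Gamma_\sigma$ is $z_\sigma$ for $\sigma\neq\tau$, and $\zeta$ for $\sigma=\tau$.

We claim that $\Delta$ does not vanish identically on the germ $\{z_\sigma=0\}$. After setting $e=0$, each displayed factor of $E$ and $\Delta$, other than $e$ and $u_1$, becomes a difference of two distinct monomials. For $\sigma\in\Sigma$ they are not both divisible by $z_\sigma$. They are both divisible by $\zeta$ only for the factor \eqref{eq:b01}, and $z_\tau$ does not divide $\zeta$ in the local ring. This proves the claim.

So there are points arbitrarily near $0$, general in the variables $\zeta,e,u,u',z$, at which $z_\sigma/\Delta$ is arbitrarily small. Set $e_\sigma=z_\sigma/\Delta$, set the other $e_{\sigma'}$ to zero, and take $\eta,\eta'$ general. Then $\Gamma_\sigma=0$ and $\delta\neq0$.
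\end{proof}

Let $B_V$ be a small ball about $0\in V$, and put
\[
\Omega=B_V\setminus\{\Gamma\delta=0\},\qquad L=\pi_1(\Omega).
\]
We write $o(1)$ for a bound which is uniform on $\Omega$ and tends to zero with the radius of $B_V$. Fix a small constant $\kappa>0$, depending only on $|\Sigma|$, and consider the closed subsets
\[
R_\sigma=\{|\rho_\sigma|\ge\kappa\}\quad(\sigma\in\Sigma^+),\qquad R_*=\{|\varepsilon|\ge\kappa|\zeta|\}
\]
of $\Omega$.

\begin{lem}\label{lem:estimates}
If $B_V$ is small enough, then
\begin{enumerate}
\item $a$ and $a'$ map $\Omega$ into $\C$;
\item the sets $R_*$ and $R_\sigma$, for $\sigma\in\Sigma$, are pairwise disjoint;
\item $R_\tau\subseteq\{|\zeta|<\kappa|\varepsilon|\}\subseteq R_*$.
\end{enumerate}
\end{lem}

\begin{proof}
All factors of $\Delta$ are nonzero and $o(1)$ on $\Omega$.

(1) It suffices to show that $|a_i-b_c|\le o(1)|b_c-b_d|$ for $i\in I_c$ and $d\neq c$, and likewise for $a'$. The differences $a_i-\beta_i$ and $a'_i-b'_c$ are bounded by $o(1)|\Delta|$. It remains to bound $\beta_{0^\pm}-b_0=\pm2W_0\zeta\varepsilon$. By \eqref{eq:b01}, $b_1-b_0$ divides $\zeta\varepsilon$. For $d\ge2$ the polynomial $W_d-W_0\zeta^2$ divides $\varepsilon$. Hence it equals $b_d-b_0$ up to a factor $1+o(1)$, and the bound follows.

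(2) On $R_\sigma$ we have $|z_\sigma|\le o(1)|\Delta|$. On $R_\sigma\cap R_{\sigma'}$ this gives $|z_\sigma-z_{\sigma'}|\le o(1)|z_\sigma-z_{\sigma'}|$, which is impossible. On $R_*$ we have $|\zeta|\le o(1)|E|$. So on $R_\sigma\cap R_*$ we get $|z_\sigma-\zeta|\le o(1)|E|\le o(1)|z_\sigma-\zeta|$, which is again impossible.

(3) On $R_\tau$ we have $|z_\tau|\le o(1)|z_\sigma-z_\tau|$, and hence $|z_\sigma-z_\tau|\le2|z_\sigma|$, for all $\sigma\in\Sigma$. Since $m_\sigma\le2$, it follows that $|\Delta|$ is at most a constant times $|W_1E|=|\varepsilon|$. Thus $|\zeta|\le|z_\tau|+|W_0E\varepsilon|\le o(1)|\varepsilon|$.
\end{proof}

\subsection*{Monodromy}
Let $O\subset\Omega$ be the complement of $R_*$ and all the $R_\sigma$. We take a base point in $O$ at which $a$ and $a'$ lie in $\Sec$; it will be chosen in Lemma \ref{lem:loops}. Let
\[
\mu\colon L\to P\times P
\]
be induced by $(a,a')$. For $\sigma\in\Sigma^+$ let $D_\sigma$ be the double cover $s^2=1-\rho_\sigma$ of $\Omega$, with group $\langle s_\sigma\rangle$. The principal square root is a section outside $R_\sigma$. By Lemma \ref{lem:estimates} we may form the free product of the $D_\sigma$. Its monodromy is a homomorphism $\psi\colon L\to\Lambda$, where $\Lambda$ is the free product of the groups $\langle s_\sigma\rangle$. Let
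\[
\chi\colon L\to\ZZ/2
\]
be the monodromy of $D_\tau$. It is the exponent of $s_\tau$ in $\psi$. It is also the sum of the linking numbers with $\{\Gamma_\tau=0\}$ and $\{z_\tau=0\}$.

\begin{lem}\label{lem:monodromy}
We have $\Phi\circ a_*=\alpha\circ\psi$ and $\Phi\circ a'_*=\alpha'\circ\psi$, where $\alpha,\alpha'\colon\Lambda\to\Theta$ are given by
\[
\alpha(s_\sigma)=x_{i_\sigma}^{m_\sigma},\quad\alpha'(s_\sigma)=x_{j_\sigma}^{m'_\sigma}\quad(\sigma\in\Sigma),\qquad
\alpha(s_\tau)=wtw,\quad\alpha'(s_\tau)=t.
\]
\end{lem}

\begin{proof}
The open sets $O\cup R_\sigma$, for $\sigma\in\Sigma$, and $O\cup R_*$ cover $\Omega$ and meet pairwise in $O$. On each of them we give an $\alpha$-equivariant map from $D_\sigma$, respectively $D_\tau$, to $a^*T$ which respects the sections over $O$.

We extract $\sqrt{a_i}$ factor by factor. For $c\neq0$ we use a common root of $b_c$, and for $c=0$ we use $\sqrt{W_0}\,(\zeta\pm\varepsilon)$. For the factors close to $1$ we use principal roots.

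On $O\cup R_\sigma$ we have $|\varepsilon|<\kappa|\zeta|$ and $|\rho_{\sigma'}|<\kappa$ for $\sigma'\neq\sigma$. As $\kappa$ is small, the origin can lie only in the hull $K_c$ with $i_\sigma\in I_c$. So $a^*T$ is induced from $a^*T_c$ there. A root $s$ of $1-\rho_\sigma$ completes our recipe to a point of $T_c$, and changing the sign of $s$ acts by $x_{i_\sigma}^{m_\sigma}$. Over $O$, the principal root gives the standard section.

Cover $O\cup R_*$ by $\Omega_1=(O\cup R_*)\setminus R_\tau$ and $\Omega_2=\{|\zeta|<\kappa|\varepsilon|\}$. On $\Omega_1$ the origin can lie only in $K_0$, and our recipe gives a section $\theta$ of $a^*T_0$, hence of $a^*T$. The ratio $(\zeta+\varepsilon)/(\zeta-\varepsilon)$ is close to $1$ on $O$ and close to $-1$ on $\Omega_2$. So $\theta$ is the standard section on $O$, and is the standard section times $w$ on $\Omega_1\cap\Omega_2$. On $\Omega_2$ the origin can lie only in $K_1$. As before we get a map $\theta'\colon D_\tau\to a^*T$ over $\Omega_2$, with $\theta'(-s)=\theta'(s)t$, which sends the principal root to the standard section on $\Omega_1\cap\Omega_2$. Now send $s$ to $\theta'(s)w$ over $\Omega_2$. Over $\Omega_1$, send the principal root to $\theta$ and its negative to $\theta\, wtw$. These rules agree on the overlap, and the resulting map is equivariant for $s_\tau\mapsto wtw$.

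For $a'$, the argument given for $\sigma\in\Sigma$ applies to $\tau$ as well.
\end{proof}

The preceding lemma bounds the image of $\mu$ from above. The next one provides elements in it.

\begin{lem}\label{lem:loops}
For a suitable base point, $L$ contains
\begin{enumerate}
\item for each $\sigma\in\Sigma$, a meridian $\ell_\sigma$ of $\{\Gamma_\sigma=0\}$ with $\mu(\ell_\sigma)=(x_{i_\sigma}^{m_\sigma},x_{j_\sigma}^{m'_\sigma})$ and $\psi(\ell_\sigma)=s_\sigma$;
\item for each $c$, an element with image $(\tw_c,1)$ under $\mu$;
\item a meridian $\ell_\tau$ of $\{\Gamma_\tau=0\}$ with $\psi(\ell_\tau)=s_\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $V_0$ be the space with coordinates $\zeta,u_c,u'_c$ and $z_\sigma$ for $\sigma\in\Sigma$. Choose a general point $v\in V_0$ near $0$ at which the arguments of
\[
W_0\zeta^2,\ W_1\zeta,\ W_2,\dots,W_k\qquad\text{and of}\qquad W'_0,\ W'_1\zeta,\ W'_2,\dots,W'_k
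\]
increase strictly within $(-\pi/2,\pi/2)$. The polynomials $E/e$ and $(\Delta/u_1E)|_{e=0}$ on $V_0$ are divisible by no $u_c$ and no $z_\sigma$. As $v$ is general, they have no zero on the closed real segments from $v$ along which one of these coordinates is scaled to $0$.

Let $\mathcal K\subset V_0$ be the following compact graph. It contains the segment for each $z_\sigma$. For each $u_c$ it contains a lasso, which follows the segment until $u_c$ is very small and then circles $u_c=0$.

We lift $\mathcal K$ to $B_V$. On $\mathcal K$ the argument of $W_1/u_1$ is constant where it is defined. So we can choose $e$ continuously, of very small constant modulus, such that $\varepsilon/\zeta$ is real and nonnegative. Then $\Delta$ has no zero on $\mathcal K$, and $\varepsilon/\zeta$ and $z_\tau/\zeta-1$ are as small as we like. Put all $e_\sigma=0$. Put $\eta_i=\eta'_i=\sqrt{-1}\,\nu_i/\Delta$, where the $\nu_i$ are very small real constants increasing with $i$. Within a cluster the $\beta_i$ have a common argument, and
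\[
\arg a_i=\arg\beta_i+\arctan\nu_i .
\]
The same holds for $a'$. Hence, apart from the endpoints $z_\sigma=0$, the lifted graph lies in $O$. Along it $a'$ stays in $\Sec$, and $a$ stays in $\Sec$ except on the circles. We take the lift of $v$ as base point. On the lasso for $u_c$, cluster $c$ of $a$ shrinks and turns once about the origin. This proves (2).

For (1), follow the segment for $z_\sigma$ until $z_\sigma/\Delta$ is very small. Then vary only $e_\sigma$, so that $\rho_\sigma$ runs along $[0,1)$, circles $1$, and returns. This stays in $B_V$. It multiplies $a_{i_\sigma}$ by $(1-\rho_\sigma)^{m_\sigma}$ and $a'_{j_\sigma}$ by $(1-\rho_\sigma)^{m'_\sigma}$, and fixes the other points. The loop lies in $O\cup R_\sigma$, so it has the stated images.

For (3), take a general point of $\{\Gamma_\tau=0\}\cap B_V$ and the disc in $B_V$ through it on which only $e_\tau$ varies. This disc meets $R_\tau$. The other $\rho_\sigma$ are constant on it, so it meets no other $R_\sigma$. The set $\Omega\cap\{e_\tau=0\}$ is connected, misses $R_\tau$, contains the base point, and meets the disc. Travel in it to the disc, and then go around $\Gamma_\tau=0$ inside the disc. The resulting meridian has image $gs_\tau g^{-1}$ under $\psi$, where $g$ is a word in the $s_\sigma$ with $\sigma\in\Sigma$. By (1) we can conjugate $g$ away.
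\end{proof}

\subsection*{The local criterion}
Let $L_1\subseteq L$ be the normal subgroup generated by the meridians of $\{\Gamma=0\}$. Such a meridian maps under $\mu$ to a pair of conjugates of generators $x_i$. So $\mu(L_1)\subseteq F\times F$.

\begin{prop}\label{prop:local}
\leavevmode
\begin{enumerate}
\item If $w\neq1$ in $G$, then $\chi$ vanishes on $\ker\mu$. If $w\ne1$ in a finite quotient of $G$, then $\chi$ vanishes on $\mu^{-1}(N_0)$ for some subgroup $N_0\subseteq P\times P$ of finite index.
\item Let $N_1\subseteq F$ be a normal subgroup such that $\chi$ vanishes on $L_1\cap\mu^{-1}(N_1\times N_1)$. Then $w\ne1$ in a quotient of $G$ of order at most $[F:N_1]$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Take $\widetilde Q$ and $\omega$ as in Lemma \ref{lem:central}. In $\widetilde Q$ we have $\alpha(s_\sigma)=\alpha'(s_\sigma)$ for $\sigma\in\Sigma$, and $\alpha(s_\tau)=\alpha'(s_\tau)\omega$. Since $\omega$ is central, Lemma \ref{lem:monodromy} gives
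\[
\Phi(a_*\ell)=\Phi(a'_*\ell)\,\omega^{\chi(\ell)}\quad\text{in }\widetilde Q,\qquad\text{for all }\ell\in L.
\]
Let $F'$ be a characteristic subgroup of $F$ in the kernel of $F\to\Theta\to\widetilde Q$, of finite index if $\widetilde Q$ is finite. Put $N_0=(F'\rtimes P')^2$. If $\mu(\ell)\in N_0$, then both values of $\Phi$ are trivial in $\widetilde Q$ by Lemma \ref{lem:Phi}. Hence $\chi(\ell)=0$.

(2) Let $H\subseteq F\times F\times\ZZ/2$ be the image of $L_1$ under $(\mu,\chi)$. By Lemma \ref{lem:loops}(1) it contains $(x_i,x_j,0)$ whenever $i\sim j$. In particular it contains $(g,g,0)$ for all $g\in F$. So $\{(g,h):(g,1,h)\in H\}$ is a normal subgroup of $F\times\ZZ/2$. Let $Q$ be the quotient of $F\times\ZZ/2$ by this subgroup and by $N_1$. Let $\omega\in Q$ be the image of the generator of $\ZZ/2$. The hypothesis implies that $\omega\neq1$, and by construction
\begin{equation}\label{eq:H}
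(g,g',h)\in H\quad\Longrightarrow\quad g=g'\omega^h\ \text{ in }Q.
\end{equation}
Thus $x_i=x_j$ in $Q$ whenever $i\sim j$.

Suppose that $(p,1)\in\mu(L)$. Since $L_1$ is normal in $L$, we have $(pgp^{-1},g,0)\in H$, and so $pgp^{-1}=g$ in $Q$, for all $g\in F$. Applied to the double elements of $\Sigma$, this shows that every $x_i^2$ is central in $Q$. Applied to $p=\tw_c$, it shows by \eqref{eq:twist} that $\partial_c$ commutes with $x_j$ for $j\notin I_c$. By Definition \ref{df:cluster}(3), $\partial_c$ is then central for $c\neq1$. Also $\partial_1=x_{1^+}^2$ is central. So $\ker\varphi$ maps to the centre $Z(Q)$. Consequently $Q/Z(Q)$ is a quotient of $G*\langle t\rangle$, of order at most $[F:N_1]$.

Finally put $x=x_{1^+}$ and write $\mu(\ell_\tau)=(gxg^{-1},g'xg'^{-1})$ with $g,g'\in F$. By Lemmas \ref{lem:Phi}, \ref{lem:monodromy} and \ref{lem:loops}(3), the two entries map to $wtw$ and $t$ in $\Theta$. The centralizer of $t$ in the free product $\Theta$ is $\langle t\rangle$. Hence $g\in x_{0^+}\langle x\rangle\ker\varphi$ and $g'\in\langle x\rangle\ker\varphi$. Since $\chi(\ell_\tau)=1$, \eqref{eq:H} gives
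\[
x_{0^+}\,x\,x_{0^+}^{-1}=x\,\omega\quad\text{in }Q.
\]
So $x_{0^+}$ is not central in $Q$. That is, $w\neq1$ in $Q/Z(Q)$.
\end{proof}

\section{Plane curves from linear systems}\label{sec:plane}

In the local model $\chi$ is a global character, because $\Gamma_\tau$ is a polynomial. We now restrict to a plane and perturb. The perturbation keeps the germ at the origin but destroys the global factorization of $\Gamma$. We use three classical results.
\begin{enumerate}
\item[(Z1)] The inclusion of a general affine plane induces an isomorphism on the fundamental group of the complement of a given hypersurface in affine space (Zariski's theorem; see \cite{HL}).
\item[(Z2)] The inclusion of a general plane through $0$ induces a surjection on the local fundamental group of the complement of a given hypersurface germ at $0$ \cite[Th\'eor\`eme 0.2.1]{HL}.
\item[(T)] Let $g\in\CC\{u,v\}$ have Jacobian ideal $\mathfrak j$, let $\mathfrak a$ be a proper ideal, and let $\tilde g-g\in\mathfrak a\mathfrak j^2$. Then $\tilde g=g\circ\vartheta$ for an analytic map germ $\vartheta\equiv\mathrm{id}$ modulo $\mathfrak a\mathfrak j$. This is a case of Tougeron's implicit function theorem \cite[Chapter III]{Tougeron}.
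\end{enumerate}

\subsection*{The perturbation}
Give $\Af^{2n+1}$ the coordinates $\xi,\upsilon,\upsilon',p_1,\dots,p_{n-1},p'_1,\dots,p'_{n-1}$, and put
\begin{align*}
p(y)&=y^n+p_1y^{n-1}+\dots+p_{n-1}y+(-1)^n\xi\upsilon,\\
p'(y)&=y^n+p'_1y^{n-1}+\dots+p'_{n-1}y+(-1)^n\xi\upsilon'.
\end{align*}
Let $\Xi=\upsilon\upsilon'\disc(p)\disc(p')$ and $X=\{\xi\,\Xi\neq0\}$. Then $X\cong(\Conf/S_n)^2\times\CC^\times$. Hence
\[
\pi_1(X)=\mathcal B\times\mathcal B\times\ZZ,
\]
where $\mathcal B=\pi_1(\Conf/S_n)$ contains $P$ with finite index. Let $f\colon V\to\Af^{2n+1}$ be given by $\xi=\Gamma$, $\upsilon=U$, $\upsilon'=U'$, $p=\prod(y-a_i)$ and $p'=\prod(y-a'_i)$. Then $\Xi\circ f$ divides $\delta$.

Choose a linear embedding $\Af^2\subset V$ over $\QQ$ such that
\begin{enumerate}
\item[(P1)] for simple $\sigma$, the germs $\{\Gamma_\sigma=0\}\cap\Af^2$ are smooth with distinct tangents and do not lie in $\{\delta=0\}$, and the local fundamental group of $\Af^2\setminus\{\Gamma\delta=0\}$ at $0$ surjects onto $L$.
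\end{enumerate}
A general embedding will do, by Lemma \ref{lem:branches} and (Z2). We keep the names $f,\Gamma,\delta,z_\tau$ for the restrictions to $\Af^2$. Let $r$ be the number of simple elements of $\Sigma^+$ and put $M=2r^2+2$. For an affine-linear map $\lambda\colon\Af^2\to\Af^{2n+1}$ put
\[
\tilde f=f+\delta^M\lambda,\qquad\widetilde\Gamma=\xi\circ\tilde f,\qquad C=\{\delta\cdot\widetilde\Gamma\cdot(\Xi\circ\tilde f)=0\}_{\mathrm{red}}.
\]

\begin{lem}\label{lem:global}
For general $\lambda$ the following holds.
\begin{enumerate}
\item[(P2)] The map $(\mathrm{id},\tilde f)$ induces an isomorphism
\[
\Pi_C\cong\pi_1(\Af^2\setminus\{\delta=0\})\times\mathcal B\times\mathcal B\times\ZZ.
\]
\end{enumerate}
\end{lem}

\begin{proof}
The map $(q,x)\mapsto\big(q,(x-f(q))/\delta(q)^M\big)$ identifies $(\Af^2\setminus\{\delta=0\})\times X$ with the complement of a hypersurface in $\Af^{2n+3}$. It identifies the graph of $\tilde f$ over $\Af^2\setminus C$ with the section of this complement by the graph of $\lambda$. That graph is a general affine plane, so (Z1) applies.
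\end{proof}

Choose such a $\lambda$ over $\QQ$.

\begin{lem}\label{lem:germ}
There is an automorphism $\vartheta$ of the germ $(\CC^2,0)$, tangent to the identity, such that
\begin{enumerate}
\item $\Gamma\circ\vartheta=\widetilde\Gamma$, and $\vartheta$ preserves every factor of $\delta$ up to a unit;
\item the germ of $C$ at $0$ is $\vartheta^{-1}\{\Gamma\delta=0\}$;
\item for a small ball $B$, the maps $\tilde f$ and $f\circ\vartheta$ from $B\setminus C$ to $X$ are homotopic.
\end{enumerate}
\end{lem}

\begin{proof}
The curve $\{\Gamma=0\}$ has an ordinary $r$-fold point. So its Jacobian ideal $\mathfrak j$ has colength $(r-1)^2$ and contains $\delta^{r^2}$. Hence $\widetilde\Gamma-\Gamma\in\delta^2\mathfrak j^2$, and (T) gives $\vartheta\equiv\mathrm{id}$ modulo $\delta^2$ with $\Gamma\circ\vartheta=\widetilde\Gamma$. This proves (1).

For $0\le s\le1$, the map $f_s=(1-s)\,f\circ\vartheta+s\tilde f$ is congruent to $f$ modulo $\delta^2$ and has first coordinate $\widetilde\Gamma$. Since $\Xi\circ f$ divides $\delta$, we get $\Xi\circ f_s=(\Xi\circ f)(1+O(\delta))$, uniformly in $s$. This proves (2) and (3).
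\end{proof}

Let $\gamma=\vartheta^{-1}\{\Gamma_\tau=0\}$. It is the unique branch of $\{\widetilde\Gamma=0\}$ tangent to the line $\zeta=0$. So $(C,\gamma)$ is a marked curve defined over $\QQ$.

\subsection*{The main theorems}

\begin{thm}\label{thm:main}
There is an algorithm which takes a linear system over $\FF_2$, with solution group $G$, and returns a marked curve $(C,\gamma)$ defined over $\QQ$ such that
\begin{enumerate}
\item $(C,\gamma)$ is realizable if and only if $J$ is nontrivial in some finite quotient of $G$;
\item $(C,\gamma)$ is topologically realizable if and only if $J$ is nontrivial in $G$.
\end{enumerate}
\end{thm}

\begin{proof}
Apply the construction above to the presentation of Lemma \ref{lem:present}, in which $w=J$. By (P1) and Lemma \ref{lem:germ}, $\vartheta$ induces a surjection $L_C\to L$, through which we regard $\mu$ and $\chi$ as homomorphisms on $L_C$. In the decomposition (P2), the two middle components of $\iota$ are given by $\mu$, and the last is the linking number with $\{\widetilde\Gamma=0\}$. Moreover
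\[
\chi_\gamma=\chi+\chi_0,
\]
where $\chi_0$ is the monodromy of $\sqrt{z_\tau}$. Since $z_\tau$ divides $\delta$, the character $\chi_0$ comes from the first factor $\pi_1(\Af^2\setminus\{\delta=0\})$.

Suppose that $w$ is nontrivial in a finite quotient of $G$. With $N_0$ as in Proposition \ref{prop:local}(1), $\chi_\gamma$ vanishes on the preimage of $\ker\chi_0\times N_0\times\ZZ$, which has finite index in $\Pi_C$. Similarly, if $w\neq1$ in $G$, then $\chi_\gamma$ vanishes on $\ker\iota$. Lemma \ref{lem:crit} now gives one direction of (1) and (2).

Conversely, suppose that $\chi_\gamma$ vanishes on $\iota^{-1}(N)$ for a normal subgroup $N\subseteq\Pi_C$. Let $\deg\colon F\to\ZZ$ send each $x_i$ to $1$, and put
\[
N_1=\{g\in F:(1,g,1,\deg g)\in N\text{ and }(1,1,g,0)\in N\}.
\]
This is a normal subgroup of $F$, of finite index if $N$ is. Let $\ell\in L_1$, with $\mu(\ell)=(g,g')$. We can lift $\ell$ to an element $\tilde\ell$ of the normal subgroup of $L_C$ generated by the meridians of $\{\widetilde\Gamma=0\}$. These meridians are trivial in $\pi_1(\Af^2\setminus\{\delta=0\})$. Therefore
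\[
\iota(\tilde\ell)=(1,g,g',\deg g),\qquad\chi_\gamma(\tilde\ell)=\chi(\ell).
\]
If $g,g'\in N_1$, then $\iota(\tilde\ell)\in N$, and so $\chi(\ell)=0$. By Proposition \ref{prop:local}(2), $w$ is nontrivial in a quotient of $G$ of order at most $[F:N_1]$. Taking $N$ of finite index, or $N=1$, gives the other direction of (1) and (2).

It remains to see that $(C,\gamma)$ can be computed. Everything is explicit except the choice of the plane and of $\lambda$. For a given rational choice, the spaces in (P1) and (P2) are semialgebraic over $\QQ$. The maps are inclusions, once we identify $\Af^2\setminus C$ with the graph of $\tilde f$. By effective triangulation \cite{BPR} we can compute finite presentations of the global and local fundamental groups, together with the maps between them. If a homomorphism of finitely presented groups is surjective, or bijective, then a search through words and consequences of the relations eventually verifies this. The remaining conditions in (P1) are decidable. We run these verifications in parallel for all rational choices and keep the first which succeeds. One does, since rational points are Zariski dense in the parameter spaces.
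\end{proof}

\begin{thm}\label{thm:undec}
There is no algorithm which decides whether a marked curve defined over $\QQ$ is realizable.
\end{thm}

\begin{proof}
Combine Theorem \ref{thm:main}(1) with Theorem \ref{thm:slofstra}(1).
\end{proof}

\begin{cor}\label{cor:main}
For marked curves $(C,\gamma)$ defined over $\QQ$ the following hold.
\begin{enumerate}
\item It is undecidable whether the stacky cover $\X(C,\gamma)$ admits a finite surjection from a scheme which is \'etale over $\Af^2\setminus C$.
\item No computable function of $(C,\gamma)$ bounds the least degree of a realizing cover for all realizable $(C,\gamma)$.
\item Topological realizability is undecidable.
\item Some $(C,\gamma)$ is topologically realizable but not realizable.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from Lemma \ref{lem:stack}. For (2), we can compute $\iota$ and $\chi_\gamma$ and list the actions of $\Pi_C$ on at most $d$ points. So we can decide whether there is a realizing cover of degree at most $d$, and a computable bound would contradict Theorem \ref{thm:undec}. Parts (3) and (4) follow from Theorem \ref{thm:main} and Theorem \ref{thm:slofstra}(2),(3).
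\end{proof}

\begin{rk}
Adding the line at infinity to $C$ gives Theorem \ref{thm:undec} for the projective plane. In characteristic zero, finite \'etale covers are unchanged by extension of an algebraically closed ground field. So the theorem holds over every algebraically closed field of characteristic zero, with the fold read in the completed local ring.
\end{rk}

\end{document}
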